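# Parallel ergotropy: Optimal complexity and convergent bounds for interacting quantum batteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel ergotropy is the largest work that can be extracted from an interacting quantum battery by one unitary on each cell. Exact values are known for special classes of states and Hamiltonians, while the general upper bounds proposed for it need not converge. We determine the complexity of computing it. For $N$ cells of dimension $d$ with two-body interactions, time $2^{O(Nd^2)}$ suffices. Under the Exponential Time Hypothesis, time $2^{\Omega(Nd^2)}$ is necessary, already at inverse-polynomial precision. The lower bound holds for every fixed $N\ge2$ and for every fixed $d\geq 2$, with a separable, locally maximally mixed state and a Hamiltonian without local terms. For two cells, the known reductions give only $2^{\Omega(d)}$. Secondly, we show that the existing semidefinite hierarchy fails to converge even for two qubits. We replace it by two eigenvalue problems that enclose parallel ergotropy for all states and Hamiltonians, with an explicit error that, relative to the parallel capacity, depends on the interaction order but not on $N$.

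## I. Introduction

The work stored in a quantum battery is measured by its *ergotropy*, which is found by diagonalizing the state and the Hamiltonian [1]. The optimal unitary is generally non-local, which has motivated functionals with restricted control. *Local ergotropy* allows a unitary on one cell [2]. *Parallel ergotropy* (PE), introduced by Castellano, Nery, Simonov and Farina [3], allows one unitary on every cell.

Ref. [3] gives an analytic upper bound on bipartite PE for locally maximally mixed (LMM) states or Hamiltonians without local terms. This bound is exact for two qubits. For generic batteries it proposes a hierarchy of semidefinite programs (SDPs), with no convergence guarantee beyond qubits. This leaves two questions. What does it cost to compute PE? Can PE be bounded from both sides with a controlled error?

Some hardness follows from earlier work. For a pure product state, PE is an optimization over product states, which is NP-hard [4]. Quadratic optimization over unitary matrices is NP-hard as well [5], as is its analogue on Stiefel manifolds [6]. The closest result to ours is that of Lee and Watrous [5], who store one variable in each diagonal entry of a unitary. Under the Exponential Time Hypothesis (ETH), their reduction gives a lower bound $2^{\Omega(d)}$. However, a unitary has $d^2$ parameters, and exhaustive search is exponential in $d^2$. (The computational ergotropy of Ref. [7] concerns a different question, the circuit size of the extracting unitary.)

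We close this gap for PE. Our reduction stores $\Omega(d^2)$ independent bits in the unitary of a single cell and uses a second cell to check that they are bits. We then construct convergent bounds whose size matches the resulting lower bound up to a logarithm in the exponent.

The paper is organized as follows. Sec. II fixes notation and recalls the results we use. Sec. III determines the complexity of PE. Sec. IV gives the convergent bounds, and Sec. V concludes. The proofs of three lemmas are in the appendices.

## II. Preliminaries

Consider $N\ge2$ cells of dimension $d\ge 2$, with state $\rho$ and Hamiltonian $H$. For $U=U_1\otimes\dots\otimes U_N$ with $U_p\in\mathtt U(d)$, let
$$F(U):=\operatorname{tr}[H\,U\rho U^\dagger].$$
PE and *parallel capacity* [3] are
$$\mathcal E_{\rm P}:=F(\mathbb 1)-F_{\min},\qquad \mathcal C_{\rm P}:=F_{\max}-F_{\min}.$$

We call $H$ *$w$-body* if it is a sum of terms acting on at most $w$ cells each. A state is LMM if all its one-cell marginals equal $\mathbb 1/d$. A two-body $H$ has *no local terms* if each of its terms has vanishing partial traces. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Frobenius norm.

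For two-body $H$, the function $F$ depends only on the two-cell marginals of $\rho$. An *instance* lists these marginals and the terms of $H$, with rational real and imaginary parts and total bit length $L$.

ETH states that 3-SAT on $n$ variables cannot be decided in time $O(2^{sn})$, for some $s>0$. We use three known facts.

* **Sparsification** [8]. Under ETH, there is $s'>0$ such that 3-SAT with $m$ clauses cannot be decided in time $O(2^{s'm})$.
* **Real feasibility** [9]. The solvability over $\mathbb R^n$ of $\mu$ integer polynomial equations and inequalities of degree at most $\Delta\geq2$ can be decided in time $(\mu\Delta)^{O(n)}$ times a polynomial in the bit length.
* **Separable ball** [10]. If $Y$ is a Hermitian bipartite operator with $\|Y\|_2\le1$, then $\mathbb 1+Y$ is separable.

## III. Complexity of parallel ergotropy

**Theorem III.1.** *Consider batteries with two-body Hamiltonians.*

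*(a) PE can be computed within additive error $\varepsilon$ in time $2^{O(Nd^2)}\operatorname{poly}(L,\log\frac1\varepsilon)$.*

*(b) Assume ETH. There are constants $c,\gamma>0$ such that no algorithm computes PE within additive error $(Nd)^{-\gamma}\|H\|$ in time $2^{cNd^2}\operatorname{poly}(L)$. This remains true, with the same constants, when $N$ is fixed to any value $N\ge2$, and when $d$ is fixed to any value $d\ge2$. It holds for Hamiltonians with no local terms and for a fully separable LMM state that depends only on $N$ and $d$.*

Part (a) is a direct application of Ref. [9]. The new content is part (b), which we prove in three steps.

Until the end of Sec. III B, let $d\ge13$ and $r:=\lfloor(d-4)/3\rfloor\ge3$. We divide the basis of each cell into:

* *data* levels $|1\rangle,\dots,|d-r-4\rangle$, of which there are at least $2r$;
* *reference* levels $|1'\rangle,\dots,|r'\rangle$;
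* *auxiliary* levels $|\alpha_1\rangle,\dots,|\alpha_4\rangle$.

Let $\mathcal B\subset\mathtt U(d)$ be the group of unitaries that preserve the span of the data levels and multiply every other basis vector by a phase.

### A. Encoding a formula in local unitaries

Suppose for now that every $U_p$ lies in $\mathcal B$. For $p\ne q$ and $1\le i,j\le r$, define
$$D^p_j:=\langle j'|U_p|j'\rangle,\qquad u_{pq}:=D_1^pD_1^q,\qquad z^{pq}_{ij}:=\frac{r\,\langle i|U_p|j\rangle\,D^q_j}{u_{pq}}. \tag{1}$$
Thus $z^{pq}$ is the rescaled $r\times r$ corner of $U_p$, with column phases supplied by cell $q$.

Take a 3-SAT formula with $m\le Nd^2/1200$ clauses of three literals each. For odd $p<N$, call cells $p$ and $p+1$ *twins*. A *slot* is a triple $(p,i,j)$ with $p<N$ odd, $2\le i\le r$ and $1\le j\le r$. Its value is $z^{p,p+1}_{ij}$.

Assign to each clause five slots of its own, all with the same $p$. Three hold the occurrences of its variables and two are slack. There is room for this, because $d\le5r$ gives
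$$\lfloor N/2\rfloor\,\lfloor r(r-1)/5\rfloor\ge\frac N3\cdot\frac{r^2}{15}\ge\frac{Nd^2}{1125}.$$

We impose four families of equations.

* **(E1)** $z^{pq}_{1j}=1$ for all $p\neq q$ and all $j$.
* **(E2)** For twins $p,q$ and all $i,j$: $\;z^{pq}_{ij}=z^{qp}_{ij}\;$ and $\;z^{pq}_{ij}z^{qp}_{ij}=z^{pq}_{1j}z^{qp}_{1j}$.
* **(E3)** For a clause with slot values $y_1,\dots,y_5$: $\;\sigma_1y_1+\sigma_2y_2+\sigma_3y_3+y_4+y_5=1$. Here $\sigma_n=-1$ if the $n$th literal is negated, and $\sigma_n=1$ otherwise.
* **(E4)** For consecutive occurrences of a variable, in slots $(p,i,j)$ and $(q,k,l)$: $\;z^{pq}_{ij}=z^{qp}_{kl}$ if $p\ne q$, and $z^{p,p+1}_{ij}=z^{p,p+1}_{kl}$ if $p=q$.

Each equation involves one pair of cells, and each pair carries $O(d^2)$ equations. Let $G_{pq}$ be the sum of the squared moduli of the residuals on the pair $p<q$, and let $G:=\sum_{p<q}G_{pq}$.

**Lemma III.2.** *If the formula is satisfiable, then $\min_{\mathcal B^N}G=0$. Otherwise $\min_{\mathcal B^N}G\ge10^{-4}$.*

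The proof is in Appendix A. A sum of squared residuals is also the objective in Ref. [5]. What is new is the entrywise product in (E2), which a two-cell energy can test for all entries at once. To see this, set
$$|s_0\rangle:=|1'1'\rangle+\sum_{j=1}^r\big(|jj'\rangle+|j'j\rangle\big),\qquad |s_j\rangle:=|jj\rangle\ \ (1\le j\le r),$$
and let $\tau_0:=\sum_{j=0}^r|s_j\rangle\langle s_j|$. With $W:=U_p\otimes U_q$, Eq. (1) gives
$$\langle1'1'|W|s_0\rangle=u_{pq},\qquad r\langle ij'|W|s_0\rangle=u_{pq}z^{pq}_{ij},\qquad r\langle j'i|W|s_0\rangle=u_{pq}z^{qp}_{ij},$$
$$r^2\langle ii|W|s_j\rangle=\frac{u_{pq}^2}{D^p_jD^q_j}\,z^{pq}_{ij}z^{qp}_{ij}\qquad(j\geq1).$$
All other overlaps of these bras with the vectors $W|s_j\rangle$ vanish, because $\mathcal B$ does not mix data and reference levels.

To an affine equation $c_0+\sum_{ij}(c_{ij}z^{pq}_{ij}+c'_{ij}z^{qp}_{ij})=0$ with integer coefficients, associate the vector
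$$|h\rangle=c_0|1'1'\rangle+r\sum_{ij}\big(c_{ij}|ij'\rangle+c'_{ij}|j'i\rangle\big).$$
Then $\langle h|W\tau_0W^\dagger|h\rangle$ is its squared residual. Similarly, $|h\rangle=r^2(|ii\rangle-|11\rangle)$ yields the sum over $j$ of the squared residuals of the quadratic equations (E2) in row $i$.

Let $K_0^{pq}$ be the sum of $|h\rangle\langle h|$ over all vectors belonging to the pair $p<q$. Then
$$G_{pq}=\operatorname{tr}[K_0^{pq}W\tau_0W^\dagger]\qquad\text{for }U_p,U_q\in\mathcal B. \tag{2}$$
Both $\tau_0$ and $K^{pq}_0$ are positive integer matrices with trace $O(d^5)$. Neither has support on an auxiliary level.

### B. Enforcing the block structure

We now add an interaction that makes it energetically unfavorable to leave $\mathcal B$. Let $b$ be the diagonal matrix with entry $0$ on the data levels, entry $j$ on $|j'\rangle$, and entries $r+1,r+2,r+3,d^2$ on $|\alpha_1\rangle,\dots,|\alpha_4\rangle$. Put
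$$a:=d\,b-(\operatorname{tr}b)\mathbb 1,\qquad A:=\|a\|_2^2 .$$
The matrix $a$ is traceless, and the unitaries commuting with it are exactly those in $\mathcal B$.

The auxiliary levels serve to remove interference between this interaction and (2). For a one-cell operator $Y$, define
$$\Pi_{12}(Y):=Y-y_1|\alpha_1\rangle\langle\alpha_1|-y_2|\alpha_2\rangle\langle\alpha_2| ,$$
where $y_1,y_2$ are fixed by $\operatorname{tr}\Pi_{12}(Y)=\operatorname{tr}[a\,\Pi_{12}(Y)]=0$. These two conditions have a unique solution, since $a$ takes different values on $\alpha_1$ and $\alpha_2$. Define $\Pi_{34}$ in the same way from $\alpha_3,\alpha_4$. Both maps are linear, rational and Hermiticity preserving, with norms polynomial in $d$.

Set
$$\tau_1:=(\Pi_{12}\otimes\Pi_{12})(\tau_0),\qquad K_1^{pq}:=(\Pi_{34}\otimes\Pi_{34})(K_0^{pq}).$$
Fix an integer $B=\operatorname{poly}(d)$, independent of the formula, that bounds $\|\tau_1\|_2$ and every $\|K_1^{pq}\|_2$. For $0<\theta\le1/(2B)$, let
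$$\tau:=a\otimes a+\theta\tau_1,\qquad K^{pq}:=-a\otimes a+\theta K_1^{pq},\qquad \Phi_{pq}:=\operatorname{tr}[K^{pq}W\tau W^\dagger]. \tag{3}$$
The operators $\tau$ and $K^{pq}$ have vanishing partial traces.

**Lemma III.3.** *If $U_p,U_q\in\mathcal B$, then $\Phi_{pq}=-A^2+\theta^2G_{pq}$. Moreover, there is a map $U_p\mapsto\tilde U_p$ from $\mathtt U(d)$ to $\mathcal B$ such that, for all unitaries and all pairs,*
$$\Phi_{pq}(U_p,U_q)\ge-A^2+\theta^2G_{pq}(\tilde U_p,\tilde U_q)-4\theta^4B^4 .$$

The proof is in Appendix B.

### C. Proof of Theorem III.1

*Proof.* (a) Use the $2Nd^2$ real and imaginary parts of the entries of $U_1,\dots,U_N$ as variables. The conditions
$$\sum_p\|U_p^\dagger U_p-\mathbb 1\|_2^2=0,\qquad F\le t$$
have degree at most four when $F$ is written in terms of the two-cell marginals. Their solvability can therefore be decided in time $2^{O(Nd^2)}$ times a polynomial in the bit length. Bisection on $t$ gives $F_{\min}$.

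(b) Let $P:=\binom N2$, and write $\tau_{pq}$ for $\tau$ acting on cells $p<q$. Consider
$$\rho=d^{-N}\Big(\mathbb 1+\kappa\sum_{p<q}\tau_{pq}\Big),\qquad H=\sum_{p<q}K^{pq}, \tag{4}$$
where $\tau$ and $K^{pq}$ have vanishing partial traces and $\kappa P\|\tau\|_2\le1$.

The operator $\rho$ is the average of the $P$ operators $d^{-N}(\mathbb 1+\kappa P\tau_{pq})$. By the separable ball, it is a fully separable state. It is LMM, and $H$ has no local terms. Terms of $\rho$ and $H$ on different pairs are orthogonal, even after local unitaries, so
$$F=\frac{\kappa}{d^2}\sum_{p<q}\Phi_{pq}. \tag{5}$$

*Case $d\ge13$.* Use (3) with
$$\theta=\frac1{300NB^2},\qquad\kappa=\frac1{P(A+B)}.$$
The state then depends only on $N$ and $d$. If the formula is satisfiable, Lemmas III.2 and III.3 give $\min\sum\Phi_{pq}\le-PA^2$. If it is not, they give
$$\min\sum_{p<q}\Phi_{pq}\ge-PA^2+\theta^2\big(10^{-4}-4P\theta^2B^4\big)\ge-PA^2+\tfrac12\,10^{-4}\,\theta^2 .$$

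By (5), the two cases are separated by a gap $1/\operatorname{poly}(N,d)$ in $F_{\min}$. The number $F(\mathbb 1)$ is explicit, $\|H\|\le P(A+B)$, and the instance is built in time $\operatorname{poly}(N,d)$. Hence, for a suitable absolute constant $\gamma$, knowing PE within $(Nd)^{-\gamma}\|H\|$ decides the formula.

Now fix one of $N$ and $d$, and choose the other as small as possible subject to $N\ge2$, $d\ge13$ and $m\le Nd^2/1200$. Then $Nd^2\le C m+O(1)$, where $C$ is an absolute constant and only the additive term depends on the fixed parameter. An algorithm as in (b) with $c<s'/C$ would contradict ETH.

*Case $2\le d\le12$.* Here $d$ is fixed. Under ETH, Max-Cut on multigraphs with $N$ vertices and $O(N)$ edges needs time $2^{\Omega(N)}$, because the standard reductions from 3-SAT have linear size [11].

Let $Z=\operatorname{diag}(1,-1,0,\dots,0)$. In (4), take $\tau=Z\otimes Z$, $\kappa=1/(2P)$ and $K^{pq}=n_{pq}Z\otimes Z$, where $n_{pq}$ counts the edges between $p$ and $q$. Then
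$$F=\frac{\kappa}{d^{2}}\sum_{p<q} n_{pq}t_pt_q,\qquad t_p:=\operatorname{tr}[ZU_pZU_p^\dagger]\in[-2,2].$$
Both endpoints of the interval are attained and $F$ is multilinear in the $t_p$. Therefore $F_{\min}=4\kappa d^{-2}\big(\sum n_{pq}-2\,\mathrm{MaxCut}\big)$, and the claim follows after adjusting $c$ and $\gamma$. ∎

For two cells, global ergotropy takes time polynomial in $d$, whereas under ETH PE takes time exponential in the full Hilbert-space dimension $d^2$. The hard instances satisfy both hypotheses under which Ref. [3] obtains its two-qubit formula. So, under ETH, no extension of that formula can be evaluated in time $2^{o(d^2)}$.

The exponent cannot be reached with classical instances. If $\rho$ and $H$ are diagonal, then $F$ is multilinear in the doubly stochastic matrices $|\langle i|U_p|j\rangle|^2$, and a search over $(d!)^N$ permutations suffices. Nor can it be reached with pure product states, for which only one column of each $U_p$ matters.

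## IV. Convergent bounds in the generic case

### A. Limits of the SDP method

The SDP of Ref. [3] optimizes over channels $\Lambda$ that are unital on each cell separately, and whose Choi operator passes a given level of a separability hierarchy. It is stated there that this scheme converges to PE for qubits. The following example shows that it need not.

**Observation IV.1.** *For two qubits with $\rho=\frac12(|00\rangle\langle00|+|11\rangle\langle11|)$ and $H=-\sigma^z\otimes\mathbb 1$, PE is zero. At every level, the SDP bound of Ref. [3] is at least $1$.*

*Proof.* The first marginal is maximally mixed, so $F\equiv0$. Let $\Lambda$ measure both qubits in the computational basis and, on outcomes $x,y$, prepare $|x\oplus y\rangle\langle x\oplus y|\otimes\mathbb 1/2$. Its Choi operator is diagonal, hence separable. It is unital on each cell, since
$$\Lambda(Y\otimes\mathbb 1)=\Lambda(\mathbb 1\otimes Y)=\tfrac12(\operatorname{tr}Y)\,\mathbb 1\otimes\mathbb 1.$$
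Finally, $\operatorname{tr}[H\Lambda(\rho)]=-1$. ∎

The reason is that linear constraints on a separable operator need not hold for the individual terms of its decomposition; compare Ref. [12].

### B. Two-sided eigenvalue bounds

Our construction combines Lasserre's measure-based bounds [13] with the polynomial kernel method of Fang and Fawzi [14], in the manner of Lieb's bounds on the classical limit of spin systems [15]. Related hierarchies have been analyzed on spheres and their products [16]. Here we obtain explicit constants on $\mathtt U(d)^N$, uniformly in $N$.

Fix a level $\ell\ge d$ and put
$$k:=(d-1)\ell,\qquad\eta:=1-\frac{\pi^2d^2}{3(\ell+d)^2}>0 .$$
Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $k$ in the entries of a $d\times d$ unitary, with the Haar inner product. A continuous real function $g$ on $\mathtt U(d)^N$ defines a Hermitian operator $\widehat g$ on $\mathcal P_k^{\otimes N}$ by
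$$\langle\psi|\widehat g|\psi'\rangle:=\int\overline{\psi(U)}\,g(U)\,\psi'(U)\,dU .$$

Write a $w$-body Hamiltonian as $H=\sum_{n=0}^wH_n$, where $H_n$ is a sum of products of traceless operators on exactly $n$ cells. Define
$$F_t(U):=\sum_{n=0}^wt^n\operatorname{tr}[H_nU\rho U^\dagger],$$
so that $F_1=F$. Each $\widehat{F_t}$ is a $w$-body Hamiltonian with the same interaction graph as $H$. Its entries are determined by Haar integrals of monomials, which are known explicitly [17]. Our bounds are
$$\mathcal E^-_\ell:=F(\mathbb 1)-\lambda_{\min}\big(\widehat{F_1}\big),\qquad \mathcal E^+_\ell:=F(\mathbb 1)-\lambda_{\min}\big(\widehat{F_{1/\eta}}\big).$$

**Lemma IV.2.** *There is a conjugation-invariant unit vector $\varphi\in\mathcal P_k$ with*
$$\int|\varphi(R)|^2\,|\operatorname{tr}R|^2\,dR\ge1+(d^2-1)\eta .$$

The proof is in Appendix C. The loss $1-\eta=O(d^4/k^2)$ has the scaling known from unitary estimation [18].

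**Theorem IV.3.** *For all $N$ and $d$, every state and every $w$-body Hamiltonian, $\mathcal E^-_\ell\le\mathcal E_{\rm P}\le\mathcal E^+_\ell$ and*
$$\mathcal E^+_\ell-\mathcal E^-_\ell\le\tfrac12\big[T_w(2/\eta-1)-1\big]\,\mathcal C_{\rm P},$$
*where $T_w$ is the Chebyshev polynomial. For $w=2$ the prefactor is $4(1-\eta)/\eta^2$.*

*Proof.* For a unit vector $\psi$, the number $\langle\psi|\widehat{F_1}|\psi\rangle$ is the mean of $F$ under the probability density $|\psi|^2$. It is thus at least $F_{\min}$, which gives $\mathcal E^-_\ell\le\mathcal E_{\rm P}$.

Say that a random unitary $R_p$ has *contraction factor* $x$ if $\mathbb E\,R_p^\dagger YR_p=xY$ for every traceless $Y$. If $R=\bigotimes_pR_p$ has independent factors of this kind, then
$$\mathbb E\,F_t(RU)=F_{xt}(U). \tag{6}$$
Every $x\in[0,1]$ is realized by taking the identity with probability $x$ and a Haar unitary otherwise.

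By Schur's lemma, the conjugation-invariant density $|\varphi|^2$ also has a contraction factor, say $\eta_0$. Taking the trace of the averaged channel gives $\mathbb E|\operatorname{tr}R_p|^2=1+(d^2-1)\eta_0$. Hence $\eta_0\ge\eta$ by Lemma IV.2.

For each $U$, the function $\psi_U(V):=\prod_p\varphi(V_pU_p^\dagger)$ is a unit vector in $\mathcal P_k^{\otimes N}$. By (6),
$$\langle\psi_U|\widehat{F_{1/\eta}}|\psi_U\rangle=F_{\eta_0/\eta}(U).$$
Replace $U$ by $RU$, where the factors of $R$ have contraction factor $\eta/\eta_0$, and average. The right-hand side becomes $F(U)$. Therefore $\lambda_{\min}(\widehat{F_{1/\eta}})\le F(U)$ for all $U$, which gives $\mathcal E_{\rm P}\le\mathcal E_\ell^+$.

Since $\|\widehat g\|\le\sup|g|$, the two eigenvalues differ by at most $\sup_U|F_{1/\eta}(U)-F_1(U)|$. For fixed $U$, the map $t\mapsto F_t(U)$ is a polynomial of degree at most $w$. By (6), it takes values in $[F_{\min},F_{\max}]$ for $t\in[0,1]$.

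A real polynomial $f$ of degree at most $w$ with $|f|\le1$ on $[-1,1]$ satisfies $|f'(x)|\le T_w'(x)$ for $x\ge1$ [19]. Integrating gives $|f(x)-f(1)|\le T_w(x)-1$. Apply this with $x=2t-1$, after subtracting the midpoint of $[F_{\min},F_{\max}]$ and rescaling by $\mathcal C_{\rm P}/2$. ∎

The lower bound is constructive. Sampling $U$ from $|\psi|^2$, with $\psi$ a ground state of $\widehat{F_1}$, extracts mean work $\mathcal E^-_\ell$. Applying the theorem to both $H$ and $-H$ also encloses $\mathcal C_{\rm P}$.

The prefactor in Theorem IV.3 is at most $\sinh^2\big(w\sqrt{(1-\eta)/\eta}\,\big)$. Error $\varepsilon\,\mathcal C_{\rm P}$ with $\varepsilon\le1$ is therefore reached at level $\ell=O(wd/\sqrt\varepsilon)$, whatever the value of $N$. The matrices then have dimension
$$\binom{k+d^2-1}{d^2-1}^{N}\le\big(Cw/\sqrt\varepsilon\big)^{Nd^2},$$
with $C$ an absolute constant. For $w=2$ and the precision of Theorem III.1(b), this is $2^{O(Nd^2\log Nd)}$. The cost is comparable to that of exhaustive search, and Theorem III.1(b) shows that, under ETH, no method can save more than the logarithm in the exponent.

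## V. Conclusions

Under ETH, the time needed to compute the parallel ergotropy of a two-body battery is $2^{\Theta(Nd^2)}$. The lower bound requires neither entanglement nor local Hamiltonian terms. It arises because a two-cell energy can test entrywise products of two unitaries, so that a constant fraction of their parameters can serve as independent bits. We have also given two-sided bounds that converge for every battery, with an explicit rate.

Two problems remain open. Our lower bound uses inverse-polynomial precision, and we do not know whether the exponent $d^2$ persists at constant precision. The reduction also needs two active cells, so it does not settle the corresponding question for local ergotropy.

## Appendix A: Proof of Lemma III.2

*Satisfiable formulas.* Encode true as $+1$ and false as $-1$, and fix a satisfying assignment. In each clause the signed literals sum to $3$, $1$ or $-1$, so two slack signs can be chosen to satisfy (E3).

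Write all these signs into matrices $x^p\in\{\pm1\}^{r\times r}$, with $+1$ in the first row and in all unused slots. Give twins the same matrix. If $N$ is odd, give the last cell the all-ones matrix.

The matrix $X=x^p/r$ has $\|X\|\le\|X\|_2=1$. It is therefore the corner of the $2r\times2r$ unitary
$$\begin{pmatrix}X&\sqrt{\mathbb 1-XX^\dagger}\\ \sqrt{\mathbb 1-X^\dagger X}&-X^\dagger\end{pmatrix}.$$
Extend this unitary by the identity to obtain $U_p\in\mathcal B$. Then $z^{pq}=x^p$ for all $q\ne p$, and (E1)–(E4) hold.

*Small residuals.* Suppose $G<\xi^2$ with $\xi=10^{-2}$, so that every residual has modulus below $\xi$. Fix twins $p$ and $q=p+1$, and write $z=z^{pq}_{ij}$ and $z'=z^{qp}_{ij}$.

By (E1), $|z^{pq}_{1j}z^{qp}_{1j}-1|\le3\xi$. By (E2), $|zz'-1|\le4\xi$ and $|z-z'|\le\xi$. Thus
$$|z^2-1|\le4\xi+\xi|z|.$$
This forces $|z|\le2$, and hence $|z^2-1|\le6\xi$. One of $|z-1|$ and $|z+1|$ is at least $1$, so $z$ lies within $6\xi$ of a sign, which we call $x^p_{ij}$.

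Now let $q\ne p$ be any cell. By (1), $z^{pq}_{ij}=\omega\,z^{p,p+1}_{ij}$ for a phase $\omega$ that does not depend on $i$. Taking $i=1$ and using (E1) gives $|\omega-1|\le2\xi/(1-\xi)\le3\xi$. Therefore $|z^{pq}_{ij}-x^p_{ij}|\le9\xi$.

Replace every variable in (E3) and (E4) by its sign. The new residuals are integers, of modulus at most $31\xi$ and $19\xi$ respectively, so they vanish. By (E4), the signs define an assignment. By (E3), the signed literals of each clause sum to at least $-1$, so at least one literal is true. ∎

## Appendix B: Proof of Lemma III.3

Drop the superscript $pq$ from $K_0$ and $K_1$, and let $t_p:=\operatorname{tr}[aU_paU_p^\dagger]$. Expanding (3) gives
$$\begin{aligned}\Phi_{pq}={}&-t_pt_q+\theta\operatorname{tr}\big[K_1(U_paU_p^\dagger\otimes U_qaU_q^\dagger)\big]\\&-\theta\operatorname{tr}\big[(U_p^\dagger aU_p\otimes U_q^\dagger aU_q)\,\tau_1\big]+\theta^2\operatorname{tr}[K_1W\tau_1W^\dagger].\end{aligned} \tag{B1}$$
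We measure the departure from $\mathcal B$ by
$$e_p:=\|[a,U_p]\|_2=\|U_paU_p^\dagger-a\|_2=\|U_p^\dagger aU_p-a\|_2 ,$$
which satisfies $e_p^2=2(A-t_p)$.

*First term.* We have $\operatorname{tr}b\le2d^2$ and $\|b\|_2^2\ge d^4\ge(\operatorname{tr}b)^2/4$. Since $d\ge12$,
$$A=d^2\|b\|_2^2-d(\operatorname{tr}b)^2\ge2d(\operatorname{tr}b)^2\ge8 .$$
Because $b\ge0$,
$$t_p=d^2\operatorname{tr}[bU_pbU_p^\dagger]-d(\operatorname{tr}b)^2\ge-A/2 .$$
Thus $e_p^2\le3A$, and so $e_p^2e_q^2\le\frac{3A}2(e_p^2+e_q^2)$. It follows that
$$-t_pt_q=-A^2+\frac A2(e_p^2+e_q^2)-\frac14e_p^2e_q^2\ \ge\ -A^2+e_p^2+e_q^2 . \tag{B2}$$

*Cross terms.* By construction, $K_1$ and $\tau_1$ are orthogonal to every operator of the form $a\otimes Y$ or $Y\otimes a$. In the second and third terms of (B1), we may therefore subtract $a$ from each conjugated copy of $a$. By the Cauchy–Schwarz inequality, the sum of these two terms has modulus at most
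$$2\theta B\,e_pe_q\le\tfrac12(e_p^2+e_q^2). \tag{B3}$$

*Last term, on $\mathcal B$.* The difference $\tau_1-\tau_0$ is a sum of product operators, each with a factor $|\alpha_1\rangle\langle\alpha_1|$ or $|\alpha_2\rangle\langle\alpha_2|$. Unitaries in $\mathcal B$ fix these factors, and $K_1$ has no support on these two levels in either cell. Likewise, every term of $K_1-K_0$ has a factor on $\alpha_3$ or $\alpha_4$, where $W\tau_0W^\dagger$ has no support. By (2),
$$\operatorname{tr}[K_1W\tau_1W^\dagger]=\operatorname{tr}[K_0W\tau_0W^\dagger]=G_{pq}\qquad\text{for }U_p,U_q\in\mathcal B .$$
Since $e_p=e_q=0$ on $\mathcal B$, this proves the first claim.

*Last term, in general.* Write $U_p=U^\parallel+U^\perp$, where $U^\parallel$ is the block-diagonal part with respect to the eigenspaces of $a$. Distinct eigenvalues of $a$ differ by at least $d$, so $\|U^\perp\|_2\le e_p/d$.

Let $\tilde U_p\in\mathcal B$ be a blockwise unitary polar factor of $U^\parallel$. The singular values of $U^\parallel$ are at most $1$, so
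$$\|U_p-\tilde U_p\|_2^2=2d-2\operatorname{tr}|U^\parallel|\le2d-2\|U^\parallel\|_2^2=2\|U^\perp\|_2^2\le e_p^2 .$$
Hence $\|W-\tilde U_p\otimes\tilde U_q\|\le e_p+e_q$, and
$$\operatorname{tr}[K_1W\tau_1W^\dagger]\ge G_{pq}(\tilde U_p,\tilde U_q)-2B^2(e_p+e_q). \tag{B4}$$

Inserting (B2)–(B4) into (B1) gives
$$\Phi_{pq}\ge-A^2+\theta^2G_{pq}(\tilde U_p,\tilde U_q)+\sum_{n\in\{p,q\}}\Big(\tfrac12e_n^2-2\theta^2B^2e_n\Big).$$
Each summand is at least $-2\theta^4B^4$. ∎

## Appendix C: Proof of Lemma IV.2

Let $\nu:=\ell+d$. For $\lambda\in\mathbb Z^d$, define
$$v(\lambda):=\prod_{i<j}\sin\frac{\pi(\lambda_i-\lambda_j+j-i)}{\nu}.$$
Up to normalization, these are the standard quantum dimensions of $\mathtt{SU}(d)$ at level $\ell$.

Let $\mathcal A_n$ be the set of non-increasing $\lambda$ with $\lambda_1-\lambda_d\le\ell$ and $\sum_i\lambda_i=n$, and let $\mathbf e_i$ denote the unit vectors. The function $v$ is positive on $\mathcal A_n$. If $\lambda\in\mathcal A_n$ and $\lambda\pm\mathbf e_i\notin\mathcal A_{n\pm1}$, then $v(\lambda\pm\mathbf e_i)=0$, because one of the sines has argument $0$ or $\pi$.

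Put $\zeta_j:=e^{\mathrm i\pi(d+1-2j)/\nu}$. By the Vandermonde formula, $v(\lambda)$ is a constant multiple of $\det[\zeta_j^{\lambda_i-i}]_{i,j}$. Expanding this determinant gives
$$\sum_iv(\lambda\pm\mathbf e_i)=Q\,v(\lambda),\qquad Q:=\sum_j\zeta_j=\sum_j\zeta_j^{-1}=\frac{\sin(\pi d/\nu)}{\sin(\pi/\nu)}>0. \tag{C1}$$

Let $\chi_\lambda$ be the irreducible characters of $\mathtt U(d)$, which are orthonormal, and set
$$\varphi_n:=\sum_{\lambda\in\mathcal A_n}v(\lambda)\chi_\lambda.$$
The set $\mathcal A_k$ contains $(\ell,\dots,\ell,0)$. Each of its elements has $\lambda_d\ge0$, because $(d-1)\ell=k\le d\lambda_d+(d-1)\ell$. Hence $\varphi_k$ is a non-zero, conjugation-invariant element of $\mathcal P_k$.

Pieri's rule states that $(\operatorname{tr}R)\chi_\lambda=\sum_i\chi_{\lambda+\mathbf e_i}$, where the sum runs over the non-increasing $\lambda+\mathbf e_i$. Applying (C1) once with each sign gives
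$$\langle\varphi_{k+1},(\operatorname{tr}R)\varphi_k\rangle=Q\|\varphi_k\|^2=Q\|\varphi_{k+1}\|^2,$$
where the norms are those of $L^2(\mathtt U(d))$. The Cauchy–Schwarz inequality now yields $\|(\operatorname{tr}R)\varphi_k\|\ge Q\|\varphi_k\|$.

Finally, $\cos x\ge1-x^2/2$ and $\sum_{i,j}(i-j)^2=d^2(d^2-1)/6$ give
$$Q^2=\sum_{i,j=1}^d\cos\frac{2\pi(i-j)}\nu\ge d^2-\frac{\pi^2d^2(d^2-1)}{3\nu^2}=1+(d^2-1)\eta .$$
Take $\varphi=\varphi_k/\|\varphi_k\|$. ∎
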